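\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lt}{\widetilde L^1_T}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}

\title[The relativistic pendulum with friction]{Saturation and the sharp period
threshold for the forced relativistic pendulum with friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $T$-periodic solutions of the forced relativistic pendulum
\[
\left(\frac{u'}{\sqrt{1-(u')^2/c^2}}\right)'+ku'+a\sin u=s+p(t),
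\]
where $p$ has zero mean. For $k=0$ and $s=0$, a theorem of Brezis and Mawhin
gives a solution for every $p$. With friction, this was known to remain true for
$cT\le 6.318$ and to fail for large $c$. We prove that, for all $a>0$ and
$k\neq0$, it is true if and only if $cT\le4\pi$. In this range the equation is
solvable for every $p$ exactly when $|s|\le a\sin(cT/4)/(cT/4)$, and it then has
two geometrically distinct solutions. For $cT>4\pi$ and $s=0$, there is a
trigonometric polynomial $p$ for which all solutions are unbounded. The
counterexamples come from a classification of the limits of periodic solutions
under large forcing, which adapts a saturation argument of Boscaggin, Colasuonno
and Ziegele.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the $T$-periodic solutions of the equation
\begin{equation}\label{eq:main}
\left(\frac{u'}{\sqrt{1-(u')^2/c^2}}\right)'+ku'+g(u)=s+p(t),
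\end{equation}
where $c,T>0$ and $k,s\in\R$. The forcing $p$ belongs to the space $\Lt$ of
locally integrable $T$-periodic functions with zero mean. On the nonlinear term
we use the following conditions:
\begin{enumerate}
\item[$(g_1)$] $g:\R\to\R$ is continuous and $2\pi$-periodic, $g\not\equiv0$,
and $\int_0^{2\pi}g=0$;
\item[$(g_2)$] there are $\alpha<\beta<\alpha+2\pi$ such that $g$ is strictly
increasing on $[\alpha,\beta]$ and strictly decreasing on $[\beta,\alpha+2\pi]$.
\end{enumerate}
The model case is $g(u)=a\sin u$ with $a>0$. Then \eqref{eq:main} is the forced
relativistic pendulum, with speed of light $c$, friction coefficient $k$ and
constant torque $s$. Two solutions are \emph{geometrically distinct} if they do
not differ by a multiple of $2\pi$. The \emph{solvability set} of $p$ is
\[
\I(p):=\{s\in\R:\ \text{\eqref{eq:main} has a $T$-periodic solution}\}.
\]

For the Newtonian pendulum without friction, every forcing with zero mean produces
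a periodic solution; this goes back to Hamel \cite{Ha22}, and a second solution
was found by Mawhin and Willem \cite{MaWi84}. Friction destroys this property.
After the counterexamples in \cite{Or87,Al97}, Ortega, Serra and Tarallo
\cite{OrSeTa00} showed that it fails for all positive $a$, $k$ and $T$. For the
relativistic pendulum with $k=0$, Brezis and Mawhin \cite{BrMa10} proved that
$0\in\I(p)$ for every $p$, and Bereanu and Torres \cite{BeTo12} obtained a second
solution. See \cite{Ma10} for a comparison of the two models.

With friction the two models behave differently. Torres \cite{To08} discovered
that, in the relativistic case, $0\in\I(p)$ for every continuous $p$ as soon as
$2cT\le1$. The condition was relaxed in \cite{To11}, then to $cT<\sqrt3\,\pi$ by
Bereanu, Jebelean and Mawhin \cite{BeJeMa10}, and to $cT\le6.318$ by Amster, Kuna
and Santos \cite{AmKuSa20}. This is the best bound on $cT$ alone that we know of;
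further sufficient conditions are given in \cite{CiTo13,LiHuJi17,Ci21}. In
\cite{AmKuSa20} the case of longer periods is recorded as an open problem. Later,
Torres \cite{To23} proved that a Newtonian counterexample is also a relativistic
one when $c$ is large enough. Some restriction is therefore needed, and the
following question remains:
\begin{quote}
\emph{For which values of $c$ and $T$ does the relativistic pendulum with friction
have a $T$-periodic solution for every forcing with zero mean?}
\end{quote}
We prove that this happens if and only if $cT\le4\pi$, whatever the values of
$a>0$ and $k\neq0$.

Our starting point is a recent paper by Boscaggin, Colasuonno and Ziegele
\cite{BoCoZi26} on a different problem, the radial Dirichlet problem for the
Lorentz--Minkowski mean curvature operator with a large parameter $\mu$ in front
of the nonlinearity. They divide the momentum by $\mu$ and show that the limit
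profile moves at the maximal speed wherever the limit of the rescaled momentum is
not zero. We apply this idea with the large parameter in front of the forcing.
Given $q\in\Lt$, let $Q$ be the unique primitive of $q$ for which both sets
\[
Z_\pm:=\{t\in[0,T]:\ \pm Q(t)>0\}
\]
have measure at most $T/2$ (see Section~\ref{sec:notation}), and let
$Z_0:=\{t\in[0,T]:Q(t)=0\}$. We write $\varphi(\xi)=\xi/\sqrt{1-\xi^2/c^2}$ and
$\psi=\varphi^{-1}$. Our first result describes all possible limits.

\begin{theorem}\label{thm:limit}
Assume $(g_1)$ and let $p_0,q\in\Lt$. For $\mu$ in a sequence tending to
$+\infty$, let $u_\mu$ be a $T$-periodic solution of \eqref{eq:main} with
$s=s_\mu$, $p=p_0+\mu q$ and $u_\mu(0)\in[0,2\pi]$. Then, along a subsequence,
$s_\mu\to s_\infty$ and $u_\mu\to u_\infty$ uniformly, where $u_\infty$ is
$T$-periodic and $c$-Lipschitz, and
\[
s_\infty=\frac1T\int_0^Tg(u_\infty)\,dt,\qquad
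u_\infty'=\pm c\quad\text{a.e. in }Z_\pm .
\]
Moreover:
\begin{enumerate}
\item if $\max\{|Z_+|,|Z_-|\}=T/2$, then $|u_\infty'|=c$ a.e. in $[0,T]$;
\item if $\max\{|Z_+|,|Z_-|\}<T/2$, then $\varphi(u_\mu')-\mu Q$ converges
uniformly to a $T$-periodic absolutely continuous function $y_\infty$, and
\begin{equation}\label{eq:limit}
\begin{cases}
u_\infty'=\psi(y_\infty)&\text{a.e. in }Z_0,\\[1mm]
y_\infty'=s_\infty+p_0-ku_\infty'-g(u_\infty)&\text{a.e. in }[0,T].
\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

The mechanism is the following. The rescaled momentum $w_\mu=\varphi(u_\mu')/\mu$
converges to a primitive of $q$, and periodicity selects the primitive $Q$. Since
$u_\mu'=\psi(\mu w_\mu)$, the speed saturates wherever $Q\neq0$. In
\cite{BoCoZi26} the limit momentum of a nontrivial profile has finitely many
zeros. Here we are free to make it vanish on a whole interval, and on that
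interval the original dynamics survives. The forcing thus lets us alternate
between the motion of a pendulum and a translation at the speed of light.

Our main result uses both alternatives. Set
\begin{equation}\label{eq:sigma}
\ell:=\frac{cT}{2},\qquad
\sigma_-:=\min_{\xi\in\R}\frac1\ell\int_\xi^{\xi+\ell}g,\qquad
\sigma_+:=\max_{\xi\in\R}\frac1\ell\int_\xi^{\xi+\ell}g .
\end{equation}
By $(g_1)$ we have $\sigma_-\le0\le\sigma_+$. For $g(u)=a\sin u$,
\[
\sigma_\pm=\pm a\,\frac{|\sin(cT/4)|}{cT/4}.
\]

\begin{theorem}\label{thm:threshold}
Assume $(g_1)$ and let $k\in\R$.
\begin{enumerate}
\item[(i)] Let $cT\le4\pi$ and assume $(g_2)$. For every $p\in\Lt$ there is
$\varepsilon>0$ such that \eqref{eq:main} has at least two geometrically distinct
$T$-periodic solutions for every $s\in[\sigma_--\varepsilon,\sigma_++\varepsilon]$.
On the other hand, if $s\notin[\sigma_-,\sigma_+]$, there is no $T$-periodic
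solution for $p(t)=\mu\cos(2\pi t/T)$ and $\mu$ large.
\item[(ii)] Let $cT>4\pi$. There are numbers $s_\pm$, with $s_-<0<s_+$ if
$k\neq0$ and $s_-=s_+=0$ if $k=0$, such that for every $\varepsilon>0$ one can
find trigonometric polynomials $p_\pm\in\Lt$ with
\[
\emptyset\neq\I(p_\pm)\subset(s_\pm-\varepsilon,s_\pm+\varepsilon).
\]
\end{enumerate}
\end{theorem}

This determines the torques that are admissible for all forcings, for every value
of the parameters.

\begin{corollary}\label{cor:main}
Assume $(g_1)$ and $(g_2)$. Then
\[
\bigcap_{p\in\Lt}\I(p)=
\begin{cases}
[\sigma_-,\sigma_+]&\text{if }cT\le4\pi,\\
\{0\}&\text{if }cT>4\pi\text{ and }k=0,\\
\emptyset&\text{if }cT>4\pi\text{ and }k\neq0.
\end{cases}
\]
In the last case, if $g$ is Lipschitz continuous, there is a trigonometric
polynomial $p\in\Lt$ such that every solution of \eqref{eq:main} with $s=0$ is
unbounded on $[0,+\infty)$.
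\end{corollary}

Theorem~\ref{thm:threshold} also bears on the degeneracy problem, which asks
whether $\I(p)$ can be a single point (see \cite{Ca80,AmKuSa20}). For $cT\le4\pi$
it cannot. For $cT>4\pi$ we show that $\I(p)$ can be arbitrarily small, but we do
not address exact degeneracy.

Let us explain where $4\pi$ comes from. A full backward turn at the speed of light
takes the time $2\pi/c$. The force $g$ has zero mean along such a turn, so the
turn resets the angle by $2\pi$ and changes the momentum by a constant, which the
forcing can cancel. If $cT>4\pi$, the rest of the period is long enough for a
forward turn at a speed below $c$. Periodic solutions then correspond, in the
limit, to rotations of an autonomous pendulum, and an energy identity shows that
the mean torque cannot vanish. The use of a concentrated forcing to make the angle
jump is borrowed from the Newtonian theory \cite{OrSeTa00}. There a jump takes no
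time, and so there is no threshold.

For $cT\le4\pi$, we use the fact that a periodic motion crosses its whole range
twice, at a speed less than $c$. A lower bound on the time spent near the maximum
of $g$ already appears in \cite{AmKuSa20}, where solutions are located by their
mean value. We locate them by their range, which we match with a superlevel or a
sublevel set of $g$. The resulting estimate is an equality for the saturated
profile produced by a large harmonic forcing, and this is why it is optimal.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes the notation and
recalls the fixed point formulation. Theorem~\ref{thm:limit} is proved in
Section~\ref{sec:limit}, and Theorem~\ref{thm:threshold} and its corollary in
Section~\ref{sec:threshold}. Section~\ref{sec:examples} gives some examples,
including an explicit forcing without periodic solutions.
Appendix~\ref{app} contains two auxiliary results.

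\section{Preliminaries}\label{sec:prelim}

Condition $(g_1)$ is assumed from now on.

\subsection{Notation}\label{sec:notation}

The map $\psi:\R\to(-c,c)$ is an odd increasing homeomorphism, given by
$\psi(v)=v/\sqrt{1+v^2/c^2}$. A \emph{solution} of \eqref{eq:main} is a function
$u\in C^1$ with $|u'|<c$, such that $\varphi(u')$ is locally absolutely continuous
and the equation holds almost everywhere. For a $T$-periodic function $f$ we write
$\overline f$ for its mean value and $\osc f=\max f-\min f$. If $f$ is also
$c$-Lipschitz, then $\osc f\le cT/2=\ell$.

We next justify the normalization of $Q$. It is obtained by subtracting from any
primitive of $q$ one of its medians on $[0,T]$. To see that it is unique, suppose
that $Q$ and $Q-\nu$ are both normalized, with $\nu>0$. Then $\{Q\le0\}$ and
$\{Q\ge\nu\}$ are disjoint subsets of $[0,T]$, each of measure at least $T/2$. By
continuity, $\{0<Q<\nu\}$ has positive measure, which is impossible.

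\subsection{The fixed point formulation}

The reduction below is standard, cf.\ \cite{BeMa07,AmKuSa20}. We give the details
because we need it for rotations as well.

Let $L>0$ and $n\in\{0,1\}$ satisfy $2\pi n<cL$, and let $p\in\widetilde L^1_L$.
Define
\[
\begin{aligned}
\mathcal X_{L,n}&:=\{u\in C(\R):\ u(t+L)=u(t)+2\pi n\text{ for all }t\},\\
\mathcal K_{L,n}&:=\{z\in\mathcal X_{L,n}:\ z(0)=0,\ z\text{ is $c$-Lipschitz}\}.
\end{aligned}
\]
By restriction to $[0,L]$, we regard $\mathcal K_{L,n}$ as a nonempty, convex and
compact subset of $C([0,L])$. For $u\in\mathcal X_{L,n}$, put
\[
S(u):=\frac1L\left(2\pi nk+\int_0^Lg(u)\right),\qquad
Y_u(t):=S(u)\,t-ku(t)+\int_0^t\bigl(p-g(u)\bigr).
\]
The function $Y_u$ is continuous and $L$-periodic. The map
$\gamma\mapsto\int_0^L\psi(\gamma+Y_u)$ is an increasing homeomorphism of $\R$ onto
$(-cL,cL)$, so it takes the value $2\pi n$ at exactly one point $\gamma_u$. By
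monotonicity, $\gamma_u$ is a $1$-Lipschitz function of $Y_u$ in the uniform norm.
Hence
\[
\mathcal T(p,u)(t):=\int_0^t\psi(\gamma_u+Y_u)
\]
defines a continuous map
$\mathcal T:\widetilde L^1_L\times\mathcal X_{L,n}\to\mathcal K_{L,n}$.

\begin{lemma}\label{lem:fixed}
A function $u\in\mathcal X_{L,n}$ solves \eqref{eq:main} for some $s$ if and only
if $u-u(0)=\mathcal T(p,u)$, and in this case $s=S(u)$. For every $\xi\in\R$ there
is such a function with $u(0)=\xi$.
\end{lemma}

\begin{proof}
If $u$ is a solution, then $\varphi(u')$ is $L$-periodic, and integration over
$[0,L]$ gives $s=S(u)$. Thus $\varphi(u')-Y_u$ is constant. Since
$\int_0^Lu'=2\pi n$, the constant is $\gamma_u$, and $u-u(0)=\mathcal T(p,u)$.
Conversely, this identity gives $u\in C^1$, $|u'|<c$ and
$\varphi(u')=\gamma_u+Y_u$. Differentiating, we get \eqref{eq:main} with
$s=S(u)$. The last assertion follows from Schauder's theorem, applied to
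$z\mapsto\mathcal T(p,\xi+z)$ on $\mathcal K_{L,n}$.
\end{proof}

For $L=T$ and $n=0$ we have $S(u)=\overline{g(u)}$. In particular, $\I(p)$ is
nonempty and contained in $[-\|g\|_\infty,\|g\|_\infty]$.

\begin{lemma}\label{lem:open}
Let $A\subset\R$ be open. The set $\{p\in\Lt:\I(p)\subset A\}$ is open for the
norm of $L^1(0,T)$. If it is nonempty, it contains a trigonometric polynomial.
\end{lemma}

\begin{proof}
Let $p_j\to p$ and $s_j\in\I(p_j)\setminus A$. Choose corresponding solutions
$u_j$ with $u_j(0)\in[0,2\pi]$. Along a subsequence, $u_j\to u$ uniformly, and
$u-u(0)=\mathcal T(p,u)$ by continuity. Hence $s_j=S(u_j)$ converges to
$S(u)\in\I(p)\setminus A$. So the complement of the set is closed. Finally,
trigonometric polynomials with zero mean are dense in $\Lt$.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

We pass to subsequences without relabelling. We will use twice the following
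remark: if $f:[0,T]\to[-c,c]$ has zero mean, then each of the sets $\{f=c\}$ and
$\{f=-c\}$ has measure at most $T/2$.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The functions $u_\mu$ are $c$-Lipschitz and uniformly bounded. So we may assume
that $u_\mu\to u_\infty$ uniformly and $u_\mu'\to u_\infty'$ weakly-$*$ in
$L^\infty$. Then $s_\mu=\overline{g(u_\mu)}$ converges to
$s_\infty=\overline{g(u_\infty)}$.

The function $y_\mu:=\varphi(u_\mu')-\mu Q$ is $T$-periodic, and the equation gives
\begin{equation}\label{eq:ymu}
y_\mu(t)-y_\mu(0)=\int_0^t\bigl(s_\mu+p_0-g(u_\mu)\bigr)
-k\bigl(u_\mu(t)-u_\mu(0)\bigr).
\end{equation}
The right-hand side converges uniformly on $[0,T]$, and in particular it is
bounded. Therefore the rescaled momentum satisfies
\[
w_\mu:=\frac{\varphi(u_\mu')}{\mu}=Q+\frac{y_\mu(0)}{\mu}+O\!\left(\frac1\mu\right)
\qquad\text{uniformly on }[0,T].
\]
Since $u_\mu$ is periodic, $w_\mu$ vanishes somewhere. Hence $y_\mu(0)/\mu$ is
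bounded, and we may assume that it converges to some $\nu\in\R$. At every point
where $Q+\nu\neq0$,
\[
u_\mu'=\psi(\mu w_\mu)\longrightarrow c\,\sign(Q+\nu).
\]
By dominated convergence, $u_\infty'=\pm c$ a.e. in $\{\pm(Q+\nu)>0\}$. As
$|u_\infty'|\le c$ and $u_\infty'$ has zero mean, both sets have measure at most
$T/2$. The uniqueness of the normalization gives $\nu=0$, and so
$u_\infty'=\pm c$ a.e. in $Z_\pm$.

Suppose that $|Z_+|=T/2$. Then the integral of $u_\infty'$ over
$[0,T]\setminus Z_+$ is $-cT/2$, which forces $u_\infty'=-c$ a.e. in that set. The
case $|Z_-|=T/2$ is symmetric, and (1) is proved.

Suppose now that $|Z_+|<T/2$ and $|Z_-|<T/2$. We claim that $y_\mu(0)$ is bounded.
If $y_\mu(0)\to+\infty$ along a subsequence, then $y_\mu\to+\infty$ uniformly by
\eqref{eq:ymu}, and $\varphi(u_\mu')=\mu Q+y_\mu\to+\infty$ on $Z_+\cup Z_0$. Thus
$u_\infty'=c$ a.e. in a set of measure $T-|Z_-|>T/2$, which is impossible. The
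limit $-\infty$ is excluded in the same way. We may therefore assume that
$y_\mu(0)$ converges. By \eqref{eq:ymu}, $y_\mu$ converges uniformly to a
$T$-periodic absolutely continuous function $y_\infty$ satisfying the second
equation in \eqref{eq:limit}. On $Z_0$ we have
$u_\mu'=\psi(y_\mu)\to\psi(y_\infty)$, which gives the first equation.
\end{proof}

\section{Proof of Theorem \ref{thm:threshold}}\label{sec:threshold}

We treat the two ranges of $cT$ separately, and then deduce
Corollary~\ref{cor:main}.

\subsection{Construction of two periodic solutions}\label{sec:existence}

In this subsection $(g_2)$ holds and $cT\le4\pi$, that is, $\ell\le2\pi$.
Proposition~\ref{prop:windows} provides continuous functions
$m_\pm:[0,2\pi]\to\R$ with
\begin{equation}\label{eq:order}
m_-(d)<m_+(d)<m_-(d)+2\pi\qquad\text{for every }d\in[0,2\pi].
\end{equation}
Modulo $2\pi$, the interval $J_+(d):=[m_+(d),m_+(d)+d]$ is the superlevel set of
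$g$ of length $d$, and $J_-(d):=[m_-(d),m_-(d)+d]$ is the sublevel set of length
$d$. The key estimate concerns motions whose range is one of these intervals.

\begin{lemma}\label{lem:occupation}
Let $u\in C^1(\R)$ be $T$-periodic with $|u'|<c$, and let $d=\osc u$. If
$\min u=m_+(d)$, then $\overline{g(u)}>\sigma_+$. If $\min u=m_-(d)$, then
$\overline{g(u)}<\sigma_-$.
\end{lemma}

\begin{proof}
Let $\min u=m_+(d)$, so that the range of $u$ is $J_+(d)$. If $d=0$, then
$\overline{g(u)}=\max g$. This is larger than $\sigma_+$, because $g$ is not
constant on any interval.

Let $d>0$, and put $\lambda=g(m_+(d))$ and $F=g-\lambda$. By
Proposition~\ref{prop:windows}, $F$ is positive in the interior of $J_+(d)$ and
nonpositive outside $J_+(d)+2\pi\Z$. In particular $F(u)\ge0$ and
$F(u)\not\equiv0$. If $\Phi$ is a primitive of $F$, then
$\int_0^TF(u)|u'|\,dt$ is the total variation over a period of $\Phi(u)$, which is
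at least $2\osc\Phi(u)=2\int_{J_+(d)}F$. Consequently, for every $\xi\in\R$,
\[
c\int_0^TF(u)\,dt>\int_0^TF(u)|u'|\,dt\ge2\int_{J_+(d)}F
=2\int_0^{2\pi}\max\{F,0\}\ge2\int_\xi^{\xi+\ell}F .
\]
The last inequality holds because $\ell\le2\pi$. Dividing by $cT=2\ell$ and adding
$\lambda$, we obtain
\[
\overline{g(u)}>\frac1\ell\int_\xi^{\xi+\ell}g .
\]
It remains to choose $\xi$ attaining the maximum in \eqref{eq:sigma}. The second
assertion follows from the same computation on $J_-(d)$, with $F=g(m_-(d))-g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(i), existence]
Fix $p\in\Lt$ and consider the sets
\[
\mathcal C_\pm:=\{u\in\mathcal X_{T,0}:\ u-u(0)=\mathcal T(p,u),\
\min u=m_\pm(\osc u)\}.
\]
They are closed, bounded and equi-Lipschitz, hence compact. By
Lemma~\ref{lem:fixed}, their elements are of class $C^1$ with $|u'|<c$. So
Lemma~\ref{lem:occupation} gives $\varepsilon>0$ such that
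\begin{equation}\label{eq:gap}
\overline{g(u)}<\sigma_--\varepsilon\quad\text{on }\mathcal C_-,\qquad
\overline{g(u)}>\sigma_++\varepsilon\quad\text{on }\mathcal C_+ .
\end{equation}
Let $s\in[\sigma_--\varepsilon,\sigma_++\varepsilon]$. For $j\in\{0,1\}$,
$\theta\in[0,1]$ and $z\in\mathcal K_{T,0}$, define
\[
U_j(\theta,z):=z-\min z+(1-\theta)\bigl(m_-(\osc z)+2\pi j\bigr)
+\theta\,m_+(\osc z).
\]
This makes sense since $\osc z\le\ell\le2\pi$. Let $\Pi:\R\to[0,1]$ be the nearest
point projection. The map
\[
(\theta,z)\longmapsto
\Bigl(\Pi\bigl(\theta+s-\overline{g(U_j(\theta,z))}\bigr),\
\mathcal T\bigl(p,U_j(\theta,z)\bigr)\Bigr)
\]
sends the compact convex set $[0,1]\times\mathcal K_{T,0}$ continuously into
itself. By Schauder's theorem it has a fixed point $(\theta_j,z_j)$.

Put $u_j=U_j(\theta_j,z_j)$. Then $u_j-u_j(0)=z_j=\mathcal T(p,u_j)$, so $u_j$ is a
$T$-periodic solution of \eqref{eq:main} with $\overline{g(u_j)}$ in place of $s$.
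Moreover,
\begin{equation}\label{eq:theta}
\theta_j=\Pi\bigl(\theta_j+s-\overline{g(u_j)}\bigr).
\end{equation}
If $\theta_j=0$, then $u_j-2\pi j\in\mathcal C_-$. By \eqref{eq:gap} we get
$\overline{g(u_j)}<s$, so the right-hand side of \eqref{eq:theta} is positive, a
contradiction. If $\theta_j=1$, then $u_j\in\mathcal C_+$ and
$\overline{g(u_j)}>s$, so the right-hand side is less than $1$, again a
contradiction. Thus $0<\theta_j<1$, and \eqref{eq:theta} gives
$\overline{g(u_j)}=s$.

Finally, suppose that $u_1-u_0$ is constant. Then $u_0$ and $u_1$ have the same
oscillation $d$, and by \eqref{eq:order}
\[
m_-(d)<\min u_0<m_+(d)<\min u_1<m_-(d)+2\pi .
\]
Hence the constant lies in $(0,2\pi)$, and the two solutions are geometrically
distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(i), optimality]
Take $p_0=0$ and $q(t)=\cos(2\pi t/T)$. Then $Q(t)=\frac{T}{2\pi}\sin(2\pi t/T)$,
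$Z_+=(0,T/2)$ and $Z_-=(T/2,T)$. Suppose that $s\in\I(\mu q)$ along a sequence
$\mu\to+\infty$. By Theorem~\ref{thm:limit}, there is $\xi\in\R$ such that
$u_\infty(t)=\xi+c\min\{t,T-t\}$ on $[0,T]$, and
\begin{equation}\label{eq:sawtooth}
s=s_\infty=\frac2T\int_0^{T/2}g(\xi+ct)\,dt=\frac1\ell\int_\xi^{\xi+\ell}g .
\end{equation}
Thus $s\in[\sigma_-,\sigma_+]$.
\end{proof}

\subsection{Construction of the counterexamples}\label{sec:counter}

In this subsection $cT>4\pi$, and $(g_2)$ is not needed. Set
\[
\tau:=\frac{2\pi}{c},\qquad L:=T-\tau,
\]
so that $\tau<T/2$ and $cL>2\pi$. For $b\in\R$, let
\[
s_b:=\frac{bL-2\pi k}{T},
\]
and define $T$-periodic functions $p_b$ and $q$ by
\begin{equation}\label{eq:forcing}
p_b(t):=\begin{cases}b-s_b,&0\le t<L,\\-kc-s_b,&L\le t<T,\end{cases}
\qquad
q(t):=\begin{cases}0,&0\le t<L,\\-\sin\bigl(c(t-L)\bigr),&L\le t<T.\end{cases}
\end{equation}
Both have zero mean. The normalized primitive $Q$ vanishes on $[0,L]$ and equals
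$-\bigl(1-\cos(c(t-L))\bigr)/c$ on $[L,T]$. Therefore $Z_+=\emptyset$,
$Z_-=(L,T)$, and we are in alternative (2) of Theorem~\ref{thm:limit}.

\begin{lemma}\label{lem:reset}
Suppose that $s^{(j)}\in\I(p_b+\mu_jq)$, with $\mu_j\to+\infty$ and
$s^{(j)}\to s_b+\delta$. Then there are $u,y\in C^1([0,L])$ such that
\begin{equation}\label{eq:reset}
\begin{cases}
u'=\psi(y),\qquad y'=b+\delta-ku'-g(u)\qquad\text{in }[0,L],\\[1mm]
u(L)=u(0)+2\pi,\qquad y(0)-y(L)=\tau\delta .
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $u=u_\infty$ and $y=y_\infty$ be given by Theorem~\ref{thm:limit}. On $[0,L]$,
system \eqref{eq:limit} reduces to the two differential equations in
\eqref{eq:reset}; in particular $u$ and $y$ are of class $C^1$ there. On $(L,T)$ we
have $u'=-c$, so that $u(0)=u(T)=u(L)-2\pi$. On the same interval,
\[
y'=(s_b+\delta)-(kc+s_b)+kc-g(u)=\delta-g(u).
\]
Since $\int_L^Tg(u)\,dt=\frac1c\int_0^{2\pi}g=0$, we get
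$y(0)-y(L)=y(T)-y(L)=\tau\delta$.
\end{proof}

We call \emph{rotation with torque $b$} a solution $X\in\mathcal X_{L,1}$ of the
autonomous equation
\begin{equation}\label{eq:rotation}
\bigl(\varphi(X')\bigr)'+kX'+g(X)=b .
\end{equation}
Since $cL>2\pi$, Lemma~\ref{lem:fixed}, with $n=1$ and $p=0$, shows that a rotation
exists for some $b$.

\begin{lemma}\label{lem:energy}
If $X$ is a rotation with torque $b$, then
\begin{equation}\label{eq:energy}
s_b=\frac{kL}{2\pi T}\int_0^L\left(X'-\frac{2\pi}{L}\right)^2dt ,
\end{equation}
and the integral is positive. In particular, $\sign s_b=\sign k$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:rotation} by $X'$ and integrate over $[0,L]$. The function
$V=\varphi(X')$ is $L$-periodic, so $\int_0^LV'X'=\int_0^LV'\psi(V)=0$. Also
$\int_0^Lg(X)X'=\int_0^{2\pi}g=0$. Hence $k\int_0^L(X')^2=2\pi b$, and
\[
kL\int_0^L\left(X'-\frac{2\pi}{L}\right)^2dt
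=kL\int_0^L(X')^2\,dt-4\pi^2k=2\pi(bL-2\pi k).
\]
This is \eqref{eq:energy}. If the integral vanished, $X'$ would be a nonzero
constant. Then \eqref{eq:rotation} would force $g$ to be constant, against
$(g_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(ii)]
Fix $b$ for which a rotation exists, and let $\varepsilon>0$. We claim that
\[
\I(p_b+\mu q)\subset(s_b-\varepsilon,s_b+\varepsilon)
\qquad\text{for all large }\mu .
\]
If not, since the solvability sets are uniformly bounded, Lemma~\ref{lem:reset}
gives a solution of \eqref{eq:reset} with $|\delta|\ge\varepsilon$. This is
excluded by Proposition~\ref{prop:sliding}, and the claim follows. By
Lemma~\ref{lem:open}, there is a trigonometric polynomial $p\in\Lt$ with
$\I(p)\subset(s_b-\varepsilon,s_b+\varepsilon)$. By Lemma~\ref{lem:energy}, $s_b$
has the sign of $k$, and it does not depend on $\varepsilon$.

To obtain the opposite sign, note that $\widetilde g(u):=-g(-u)$ satisfies $(g_1)$.
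Moreover, $u$ solves \eqref{eq:main} with data $(\widetilde g,s,p)$ if and only if
$-u$ solves it with data $(g,-s,-p)$. Applying the first part to $\widetilde g$, we
find a number $\widetilde s$ with the sign of $k$ and, for every $\varepsilon>0$, a
trigonometric polynomial $\widetilde p\in\Lt$ such that
$\I(-\widetilde p)\subset(-\widetilde s-\varepsilon,-\widetilde s+\varepsilon)$.
We take $s_-$ and $s_+$ to be the smaller and the larger of $s_b$ and
$-\widetilde s$. The solvability sets are nonempty by Lemma~\ref{lem:fixed}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:main}}

The case $cT\le4\pi$ is Theorem~\ref{thm:threshold}(i). Let $cT>4\pi$. By
Theorem~\ref{thm:threshold}(ii), an element of the intersection must be equal to
both $s_-$ and $s_+$. So the intersection is empty if $k\neq0$, and it is contained
in $\{0\}$ if $k=0$. In the latter case it contains $0$, by the theorem of Brezis
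and Mawhin \cite{BrMa10}: under $(g_1)$, equation \eqref{eq:main} with $k=s=0$ has
a $T$-periodic solution for every $p\in\Lt$.

For the last assertion we use Massera's theorem \cite{Ma50}. It states that if all
solutions of a continuous $T$-periodic planar system are uniquely determined by
their initial values and exist in the future, and one of them is bounded in the
future, then there is a $T$-periodic solution. Let $p$ be a trigonometric
polynomial with $0\notin\I(p)$. For $s=0$, equation \eqref{eq:main} is equivalent
to
\[
u'=\psi(v),\qquad v'=p(t)-k\psi(v)-g(u).
\]
The right-hand side is Lipschitz continuous and bounded, say $|v'|\le C$. Suppose
that a solution satisfies $|u|\le M$ on $[0,+\infty)$, with $M>0$. By the mean
value theorem, every subinterval of length $4M/c$ contains a point where
$|u'|\le c/2$. Hence $|v|\le\varphi(c/2)+4CM/c$ on $[0,+\infty)$. Massera's theorem
then gives $0\in\I(p)$, a contradiction. \qed

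\section{Examples}\label{sec:examples}

We close with three examples that illustrate the results and their hypotheses.

\medskip
\noindent\emph{An explicit forcing without periodic solutions.}
Let $cT>4\pi$, $k\neq0$ and $L=T-2\pi/c$. Consider the $T$-periodic function with
zero mean
\[
p(t)=\begin{cases}
2\pi k/L,&0\le t<L,\\
-kc-\mu\sin\bigl(c(t-L)\bigr),&L\le t<T.
\end{cases}
\]
For every $g$ satisfying $(g_1)$, we have $0\notin\I(p)$ when $\mu$ is large.
Indeed, $p=p_b+\mu q$ with $b=2\pi k/L$, and $s_b=0$. If $0\in\I(p)$ along a
sequence $\mu\to+\infty$, then Lemma~\ref{lem:reset} gives a solution of
\eqref{eq:reset} with $\delta=0$. It extends to a rotation with torque $b$, and
Lemma~\ref{lem:energy} gives $s_b\neq0$, a contradiction.

\medskip
\noindent\emph{Large harmonic forcing.}
For all $c,T>0$ and $k\in\R$, the set $\I(\mu\cos(2\pi t/T))$ converges to
$[\sigma_-,\sigma_+]$ in the Hausdorff distance as $\mu\to+\infty$. The computation
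\eqref{eq:sawtooth} does not use $(g_2)$ or the size of $cT$, and it shows that all
limit points lie in this interval. Conversely, Lemma~\ref{lem:fixed} provides
solutions with $u_\mu(0)=\xi$ for any $\xi\in[0,2\pi]$, and their torques converge
to $\frac1\ell\int_\xi^{\xi+\ell}g$. For the pendulum, the limiting diameter of the
solvability set is thus $8a|\sin(cT/4)|/(cT)$. Its first zero is the threshold
$cT=4\pi$.

\medskip
\noindent\emph{Condition $(g_2)$ cannot be dropped.}
Let $2\pi<cT\le4\pi$, $k\neq0$ and $g(u)=\sin2u$. The change of unknown
$u\mapsto2u$ turns \eqref{eq:main} into a pendulum equation with $2c$ in place of
$c$. So Theorem~\ref{thm:threshold}(ii) gives a forcing $p$ with $0\notin\I(p)$.
The operator $\mathcal T$ depends continuously on $g$ in the uniform norm.
Therefore the proof of Lemma~\ref{lem:open} shows that $0\notin\I(p)$ also for
$g(u)=\sin2u+\eta\sin u$ with $\eta>0$ small. This function satisfies $(g_1)$ and
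has minimal period $2\pi$.

\appendix
\section{Technical results}\label{app}

The first result parametrizes the superlevel and sublevel sets of $g$ by their
length.

\begin{proposition}\label{prop:windows}
Assume $(g_1)$ and $(g_2)$. There are continuous functions $m_\pm:[0,2\pi]\to\R$
satisfying \eqref{eq:order}, with $g(m_+(0))=\max g$ and $g(m_-(0))=\min g$, and
with the following property. For every $d\in[0,2\pi]$, the function
$\pm\bigl(g-g(m_\pm(d))\bigr)$ is positive in the interior of
$J_\pm(d)=[m_\pm(d),m_\pm(d)+d]$ and nonpositive outside $J_\pm(d)+2\pi\Z$.
\end{proposition}

\begin{proof}
For $\lambda\in[g(\alpha),g(\beta)]$, let $x_1(\lambda)\in[\alpha,\beta]$ and
$x_2(\lambda)\in[\beta,\alpha+2\pi]$ be the solutions of $g(x)=\lambda$. By
$(g_2)$, both are continuous in $\lambda$, and $x_2-x_1$ is a decreasing
homeomorphism of $[g(\alpha),g(\beta)]$ onto $[0,2\pi]$. Let $\Lambda$ be its
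inverse, and set
\[
m_+(d):=x_1(\Lambda(d)),\qquad m_-(d):=x_2(\Lambda(2\pi-d))-2\pi .
\]
Then $J_+(d)=[x_1(\lambda),x_2(\lambda)]$ with $\lambda=\Lambda(d)$, and
$J_-(d)=[x_2(\lambda)-2\pi,x_1(\lambda)]$ with $\lambda=\Lambda(2\pi-d)$. The sign
properties follow from $(g_2)$. Moreover,
\[
\beta-2\pi\le m_-(d)\le\alpha\le m_+(d)\le\beta .
\]
The equalities $m_-(d)=\alpha$ and $m_+(d)=\beta$ hold exactly when $d=0$. The
equalities $m_+(d)=\alpha$ and $m_-(d)=\beta-2\pi$ hold exactly when $d=2\pi$.
Hence both inequalities in \eqref{eq:order} are strict.
\end{proof}

The second result compares a solution of the limit problem with the time
translates of a rotation, by the classical sliding method. We use the notation of
Section~\ref{sec:counter}.

\begin{proposition}\label{prop:sliding}
If there is a rotation with torque $b$, then problem \eqref{eq:reset} has no
solution for $\delta\neq0$.
\end{proposition}

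\begin{proof}
Let $X$ be the rotation, let $V=\varphi(X')$, and let $(u,y)$ solve
\eqref{eq:reset}. For $\xi\in\R$, define on $[0,L]$
\[
z_\xi:=u-X(\cdot+\xi),\qquad\zeta_\xi:=y-V(\cdot+\xi).
\]
These functions are of class $C^1$. Since $\psi$ is strictly increasing, $z_\xi'$
and $\zeta_\xi$ have the same sign at every point. Furthermore,
\begin{equation}\label{eq:zeta}
\begin{gathered}
\zeta_\xi'=\delta-kz_\xi'-\bigl(g(u)-g(X(\cdot+\xi))\bigr),\\
z_\xi(0)=z_\xi(L),\qquad\zeta_\xi(0)-\zeta_\xi(L)=\tau\delta .
\end{gathered}
\end{equation}

Suppose that $\delta>0$. The function $\xi\mapsto\max z_\xi$ is continuous, and it
decreases by $2\pi$ when $\xi$ increases by $L$. So we can choose $\xi$ with
$\max z_\xi=0$. Assume first that the maximum is attained at some $t_0\in(0,L)$.
Then $z_\xi(t_0)=z_\xi'(t_0)=0$, so $\zeta_\xi(t_0)=0$, and \eqref{eq:zeta} gives
$\zeta_\xi'(t_0)=\delta>0$. Thus $\zeta_\xi$ and $z_\xi'$ are positive just to the
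right of $t_0$, which contradicts $z_\xi\le0$. Hence the maximum is attained at the
endpoints, that is, $z_\xi(0)=z_\xi(L)=0$. This gives $z_\xi'(0)\le0\le z_\xi'(L)$,
and therefore $\zeta_\xi(0)\le0\le\zeta_\xi(L)$. By \eqref{eq:zeta} we get
$\tau\delta\le0$, a contradiction.

If $\delta<0$, we choose $\xi$ with $\min z_\xi=0$ and reverse all the
inequalities.
\end{proof}

\end{document}
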